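\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\ddiv}{div}
\newcommand{\NEbar}{\overline{\mathrm{NE}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}

\title[The Minimal Model Program from generators]
{The Minimal Model Program from the generators of an adjoint ring}
\author{Claude}
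\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30}

\begin{document}

\begin{abstract}
Corti and Lazi\'c derived the Rationality, Cone and Contraction theorem,
the existence of flips, and termination with scaling for big boundaries
from the finite generation of adjoint rings. We give a simpler
derivation, with no asymptotic valuations and no chamber decomposition.
It records only which generators of the ring vanish at a given point.
The finitely many possible patterns cut out the nef cone locally, and
each flip uses up one of them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main result of Corti and Lazi\'c
\cite{CoL}, which bases the Minimal Model Program on a single finite
generation statement. That statement, recalled next, was first obtained
in \cite{BCHM}. Cascini and Lazi\'c then proved it without using the
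Minimal Model Program.

\begin{thm}[{\cite[Theorem A]{CaL}}]\label{thm:fg}
Let $W$ be a smooth projective variety with an ample $\Q$-divisor $A$.
Suppose that the $\Q$-divisors $\Delta_1,\dots,\Delta_r$ have
coefficients in $[0,1)$, and that the union of their supports has simple
normal crossings. Then
\[
R(W;K_W+\Delta_1+A,\dots,K_W+\Delta_r+A)
\]
is a finitely generated ring.
\end{thm}

The result that we reprove is the following.

\begin{thm}\label{thm:main}
For projective klt pairs, Theorem~\ref{thm:fg} implies:
\begin{enumerate}
\item the Rationality, Cone and Contraction theorem
(Theorem~\ref{thm:cone});
\item the existence of flips (Theorem~\ref{thm:flips});
\item termination of flips with scaling when the boundary is big
(Theorem~\ref{thm:term}).
\end{enumerate}
\end{thm}

These are \cite[Theorems 4.2, 6.3 and 6.5]{CoL}. As there, (1) means
Kawamata's statement about the nef cone \cite{Kaw}, which does not
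include the rational curves or the numerical bounds of the textbook
version. Apart from Theorem~\ref{thm:fg}, we use only basic tools such
as resolution of singularities and Kleiman's criterion, and three
elementary lemmas recalled in Section~\ref{sec:notation}.

The proof in \cite{CoL} rests on a theorem extracted from \cite{ELMNP}:
the support of a finitely generated divisorial ring has a finite
subdivision on whose cones all asymptotic orders of vanishing are linear.
The nef cone is recovered from this subdivision. For termination, one
shows that the subdivision survives flips, and that two models sharing a
chamber are isomorphic. The later treatments \cite{KKL,Laz13,Laz23} take
the same route. Hashizume \cite{Has} has recently proved termination for
big boundaries even without scaling, but his proof takes the results of
\cite{BCHM} as input.

We replace this machinery by one remark. Fix generators
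$s_1,\dots,s_N$ of the ring, and let $J(x)$ be the set of those that do
not vanish at a point $x$. \emph{If a section is nonzero at $x$, then so
is some monomial of the same degree, and that monomial involves only
generators from $J(x)$.} Hence semiampleness is decided by finitely many
cones, one for each set $J(x)$, which gives (1). The remark also shows
that the generators in $J(x)$ are simultaneously nonzero on an
\emph{affine} neighbourhood of $x$. The coordinate ring of this
neighbourhood depends only on $J(x)$, and not on the model in a sequence
of flips. A flip at $x$ destroys the neighbourhood for good, so there are
at most $2^N$ flips, which gives (3). For (2) we take a quotient of a
bigraded adjoint ring, so no relative version of Theorem~\ref{thm:fg} is
needed.

Much here is borrowed. The overall plan, the reduction to
Theorem~\ref{thm:fg}, and the idea of surrounding a class by adjoint
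divisors come from \cite{CoL}. Lemma~\ref{lem:key} carries over to
divisorial rings the description of the semiample cone, and the affine
charts, that are familiar for Cox rings from Berchtold and Hausen
\cite{BH}; see also Hu and Keel \cite{HK}. Twisting by an ample divisor
from the base to construct flips is a known device, used for instance in
\cite[proof of Lemma 3.9]{Fuj}. Ruling out repetition by discrepancies
goes back to Shokurov. Our contribution is to see that
Lemma~\ref{lem:key} suffices for Theorem~\ref{thm:main}, and to prove
termination by counting charts instead of models. We know of no earlier
source for the latter argument.

The proof of Theorem~\ref{thm:main} ends in Section~\ref{sec:term}. The
last two sections concern the complements given in \cite{CoL}.

\section{Notation and conventions}\label{sec:notation}

Varieties are normal and defined over $\C$, and they are projective
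unless stated otherwise. Points are closed points, and divisors have
rational coefficients. We follow \cite{KM} for klt pairs, whose
boundaries are effective, and for discrepancies $a(\Gamma,X,\Delta)$. A
divisor is big if it is $\Q$-linearly equivalent to the sum of an ample
divisor and an effective one. By Kleiman's criterion, the ample cone
$\Amp(X)\subset N^1(X)_\R$ is the interior of the nef cone $\Nef(X)$, and
is dense in it.

The stable base locus $\B(D)$ is the intersection of the supports of all
effective divisors $\Q$-linearly equivalent to $D$. A $\Q$-Cartier
divisor $D$ is semiample exactly when $\B(D)=\emptyset$.

We regard $H^0(X,D)$ as the space of rational functions $s$ with $s=0$ or
$\ddiv s+D\geq0$. For $\Q$-Cartier divisors $D_1,\dots,D_r$ and
$t\in\R_+^r$, put $\D(t)=\sum t_iD_i$ and
\[
R(X;D_1,\dots,D_r)=\bigoplus_{n\in\N^r}H^0\bigl(X,\D(n)\bigr).
\]
A birational map is \emph{small} if it is an isomorphism in codimension
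one. Passing to strict transforms under a small map does not change this
ring.

The next three facts are standard, and independent of the Cone theorem.

\begin{lem}[{\cite[Lemma 3.39]{KM}}]\label{lem:neg}
Let $q\colon W\to Y$ be a birational morphism. A $q$-exceptional
$\Q$-Cartier divisor that is numerically trivial over $Y$ is zero.
\end{lem}

It follows that a small map $\phi\colon X\dashrightarrow Y$ of
$\Q$-factorial varieties identifies $N^1(X)_\R$ with $N^1(Y)_\R$. Indeed,
let $(p,q)\colon W\to X\times Y$ resolve $\phi$. If $D\equiv0$, the lemma
gives $p^*D-q^*\phi_*D=0$, so $\phi_*D\equiv0$. The same applies to
$\phi^{-1}$.

\begin{lem}[{\cite[Lemma 3.38]{KM}}]\label{lem:disc}
Let $(X,\Delta)$ and $(X^+,\Delta^+)$ be pairs, with birational morphisms
$f\colon X\to Y$ and $f^+\colon X^+\to Y$ such that
$f_*\Delta=f^+_*\Delta^+$. If $-(K_X+\Delta)$ and $K_{X^+}+\Delta^+$ are
nef over $Y$, then
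\[
a(\Gamma,X,\Delta)\leq a(\Gamma,X^+,\Delta^+)
\]
for every prime divisor $\Gamma$ over $X$ which is exceptional over $Y$.
The inequality is strict if $-(K_X+\Delta)$ is $f$-ample and the centre
of $\Gamma$ lies in the exceptional locus of $f$.
\end{lem}

For divisors that are not exceptional over $Y$, the two discrepancies are
clearly equal.

\begin{lem}[{\cite[Lemma 6.2]{KM}}]\label{lem:proj}
Let $B$ be an integral Weil divisor on $Y$ such that the $\OO_Y$-algebra
$\bigoplus_{a\geq0}\OO_Y(aB)$ is finitely generated. Then there is a
small projective morphism $X^+\to Y$ such that the strict transform of
$B$ is $\Q$-Cartier and ample over $Y$.
\end{lem}

\section{Consequences of finite generation}

We first put Theorem~\ref{thm:fg} in a numerical form, by the usual
manipulations.

\begin{dfn}
Let $X$ be a variety that admits a klt boundary. Its \emph{adjoint cone}
is the open convex cone
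\[
\A(X)=\Amp(X)+\sum_B\R_+[K_X+B]\subseteq N^1(X)_\R,
\]
where $B$ runs over the divisors for which $(X,B)$ is klt.
\end{dfn}

\begin{lem}\label{lem:adj}
\begin{enumerate}
\item If $(X,\Delta)$ is klt and $\Delta$ is big, then
$[K_X+\Delta]\in\A(X)$.
\item If $D_1,\dots,D_r$ have classes in $\A(X)$, then
$R(X;mD_1,\dots,mD_r)$ is finitely generated for all sufficiently
divisible $m>0$.
\item Let $F\subset\A(X)$ be compact. There are divisors $D_1,\dots,D_r$,
one of them ample, such that $R(X;D_1,\dots,D_r)$ is finitely generated
and $F$ lies in the interior of $P=\sum\R_+[D_i]$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), write $\Delta\sim_\Q H+E$ with $H$ ample and $E\geq0$, and put
$B=(1-\varepsilon)\Delta+\varepsilon E$ for a small rational
$\varepsilon>0$. Then $(X,B)$ is klt and
$K_X+\Delta\sim_\Q K_X+B+\varepsilon H$.

For (2), note that ampleness is an open condition and that convex
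combinations of klt boundaries are klt. So we can write
$D_i=c_i(K_X+B_i+H_i)$ with $c_i>0$ rational, $(X,B_i)$ klt and $H_i$
ample. Take a log resolution $g\colon W\to X$ of $(X,\sum B_i)$ that is a
composite of blowups, so that $-E$ is $g$-ample for some exceptional
$E\geq0$. Write
\[
K_W+\Gamma_i=g^*(K_X+B_i)+G_i,
\]
where $\Gamma_i,G_i\geq0$ have no common component. Then $G_i$ is
exceptional and $\lfloor\Gamma_i\rfloor=0$. For a small rational
$\delta>0$, and then a small ample divisor $A$ on $W$, all the divisors
$g^*H_i-\delta E-A$ are ample. By Bertini's theorem they are
$\Q$-linearly equivalent to divisors $H_i'\geq0$ such that
$\Delta_i=\Gamma_i+\delta E+H_i'$ satisfy the hypotheses of
Theorem~\ref{thm:fg}. Now
\[
K_W+\Delta_i+A\sim_\Q g^*(D_i/c_i)+G_i.
\]
Hence $R(X;mD_1,\dots,mD_r)$ is isomorphic to the part of the ring of
Theorem~\ref{thm:fg} with degrees in $\prod mc_i\Z$. This part is spanned
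by those monomials in homogeneous generators whose exponent vectors lie
in a certain subgroup of finite index. By Gordan's lemma, these monomials
form a finitely generated monoid.

For (3), cover $F$ by the interiors of finitely many rational cubes
contained in $\A(X)$. Apply (2) to divisors representing their vertices,
together with an ample divisor.
\end{proof}

Now let $D_1,\dots,D_r$ be any $\Q$-Cartier divisors on $X$. Suppose that
$R(X;D_1,\dots,D_r)$ is generated by nonzero homogeneous elements
$s_1,\dots,s_N$ of degrees $d_1,\dots,d_N\in\N^r$, and let
$E_j=\ddiv s_j+\D(d_j)\geq0$. For $x\in X$ and
$J\subseteq\{1,\dots,N\}$, put
\[
J(x)=\{j\mid x\notin\Supp E_j\},\qquad
C_J=\sum_{j\in J}\R_+d_j,\qquad
U_J=X\setminus\bigcup_{j\in J}\Supp E_j.
\]

\begin{lem}\label{lem:key}
\begin{enumerate}
\item For $t\in\Q_+^r$, we have $x\notin\B(\D(t))$ if and only if
$t\in C_{J(x)}$.
\end{enumerate}
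Suppose in addition that $\D(n)$ is ample for some $n\in\N^r$. Then:
\begin{enumerate}
\setcounter{enumi}{1}
\item the cone $\{t\in\R_+^r\mid\D(t)\text{ is nef}\,\}$ is rational
polyhedral, and $\D(t)$ is semiample at each of its rational points;
\item $U_{J(x)}$ is an affine neighbourhood of $x$, for every $x\in X$.
\end{enumerate}
\end{lem}

\begin{proof}
If $x\notin\B(\D(t))$, choose $k>0$ such that $kt\in\N^r$ and $\D(kt)$ is
a Cartier divisor with a section that is nonzero at $x$. This section is
a linear combination of monomials $\prod s_j^{a_j}$ of degree $kt$, and
one of them is nonzero at $x$. Its divisor is $\sum a_jE_j$, so $a_j=0$
for $j\notin J(x)$. Thus $kt=\sum a_jd_j\in C_{J(x)}$. Conversely, a
rational point of $C_{J(x)}$ can be written as $t=\sum_{j\in J(x)}a_jd_j$
with $a_j\in\Q_+$. Then $\D(t)\sim_\Q\sum a_jE_j$, and this divisor
avoids $x$. This proves (1).

There are finitely many sets $J(x)$, so $C=\bigcap_{x\in X}C_{J(x)}$ is a
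rational polyhedral cone. By (1), a rational point $t$ lies in $C$
exactly when $\D(t)$ is semiample. Rational points are dense in $C$, so
$\D$ is nef on $C$. Conversely, if $\D(t)$ is nef, then
$\D(t+\varepsilon n)$ is ample for $\varepsilon>0$. So $t$ is a limit of
rational points at which $\D$ is ample. These lie in $C$, hence so does
$t$. This proves (2).

By (1) we have $n=\sum_{j\in J(x)}a_jd_j$ with $a_j\in\Q_+$. For a small
rational $\varepsilon>0$, the effective divisor
$\sum_{j\in J(x)}(a_j+\varepsilon)E_j$ is therefore ample. Its complement
is $U_{J(x)}$, which proves (3).
\end{proof}

\section{Rationality, Cone and Contraction theorem}

\begin{pro}\label{pro:nef}
Let $X$ be a variety that admits a klt boundary.
\begin{enumerate}
\item Every compact subset of $\A(X)$ lies in the interior of a cone $P$
such that $P\cap\Nef(X)$ is rational polyhedral.
\item Every nef divisor $D$ with class in $\A(X)$ is semiample.
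\end{enumerate}
\end{pro}

\begin{proof}
Apply Lemma~\ref{lem:key}(2) to the ring of Lemma~\ref{lem:adj}(3). The
cone it describes has image $P\cap\Nef(X)$ in $N^1(X)_\R$, which gives
(1). For (2), apply it to $R(X;mD,mH)$ with $H$ ample; this ring is
finitely generated by Lemma~\ref{lem:adj}(2).
\end{proof}

The part of the boundary of $\Nef(X)$ that is \emph{visible} from a class
$v$ is
\[
V=\bigl\{w\in\partial\Nef(X)\bigm|[v,w]\cap\Nef(X)=\{w\}\bigr\}.
\]
We write $\relint V$ for its interior in $\partial\Nef(X)$. If $v$ is
nef, then $V$ has at most one point; as in \cite{CoL}, we set this case
aside.

\begin{thm}[Rationality, Cone and Contraction theorem]\label{thm:cone}
Let $(X,\Delta)$ be a klt pair such that $v=[K_X+\Delta]$ is not nef, and
let $V$ be as above.
\begin{enumerate}
\item Each compact set $F\subseteq\relint V$ is covered by finitely many
rational supporting hyperplanes of $\Nef(X)$.
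\item A $\Q$-Cartier divisor whose class lies in $\relint V$ is
semiample.
\end{enumerate}
\end{thm}

\begin{proof}
We check that $\relint V\subseteq\A(X)$. Let $w\in\relint V$, let $a$ be
an ample class, and put $w_s=w+s(w-v)$ for $s>0$. If $w_s$ is not ample,
the segment from $w+sa$ to $w_s$ meets $\partial\Nef(X)$ at a point
\[
u=w+(1-\theta)sa+\theta s(w-v),\qquad 0<\theta\leq1.
\]
The point $(u+\theta sv)/(1+\theta s)=w+\frac{(1-\theta)s}{1+\theta s}a$
of $[v,u]$ is nef and differs from $u$, so $u\notin V$. For small $s$
this contradicts $w\in\relint V$, since $u$ is then close to $w$. Hence
$w_s$ is ample for small $s$, and $w=(w_s+sv)/(1+s)\in\A(X)$.

Now (2) follows from Proposition~\ref{pro:nef}(2). For (1), take $P$ as
in Proposition~\ref{pro:nef}(1) for the set $F$. Near any $w\in F$, the
nef cone coincides with the rational polyhedral cone $P\cap\Nef(X)$. So
$w$ lies on one of the finitely many facets of the latter. The hyperplane
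spanned by this facet supports $\Nef(X)$ near $w$, and hence globally by
convexity.
\end{proof}

\section{Termination with scaling}\label{sec:term}

In this section, except in Theorem~\ref{thm:flips}, $(X,\Delta)$ is a
$\Q$-factorial klt pair and $A$ is a big divisor such that $(X,\Delta+A)$
is klt and $K_X+\Delta+A$ is nef. Lemma~\ref{lem:adj}(1), applied to
$\Delta+A$, and the definition of $\A(X)$ give
\begin{equation}\label{eq:segment}
[K_X+\Delta+tA]\in\A(X)\qquad\text{for }0<t\leq1.
\end{equation}
If $\Delta$ is big, this also holds for $t=0$. The \emph{nef threshold}
is the least $\lambda\geq0$ such that $K_X+\Delta+\lambda A$ is nef.

\begin{lem}\label{lem:ray}
Suppose that $\lambda>0$. Then $\lambda$ is rational, and some extremal
ray $R$ of $\NEbar(X)$ satisfies $(K_X+\Delta+\lambda A)\cdot R=0$ and
$(K_X+\Delta)\cdot R<0$. For every such ray there is a morphism
$f\colon X\to Y$ with connected fibres which contracts exactly the curves
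in $R$. Every divisor $M$ with $M\cdot R=0$ is $\Q$-linearly equivalent
to a pullback from $Y$.
\end{lem}

\begin{proof}
By \eqref{eq:segment} and Proposition~\ref{pro:nef}(1), near
$w=[K_X+\Delta+\lambda A]$ the nef cone is cut out by finitely many
rational facets through $w$. Their dual rays are the extremal rays on
which $w$ vanishes. One of these rays $R$ is negative on $K_X+\Delta+tA$
for some $t<\lambda$. Thus $A\cdot R>0$ and
$(K_X+\Delta)\cdot R=-\lambda A\cdot R<0$, and $\lambda$ is rational
because $R$ is.

Given $R$, take a divisor $L$ whose class lies in $\A(X)$ and in the
relative interior of the facet dual to $R$. It is semiample by
Proposition~\ref{pro:nef}(2), and it vanishes on $\NEbar(X)$ exactly
along $R$. Let $f$ be the contraction that it defines. If $M\cdot R=0$,
then $L+\varepsilon M$ has the same properties for small rational
$\varepsilon>0$, so it defines the same contraction. Up to $\Q$-linear
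equivalence, both $L$ and $L+\varepsilon M$ are pullbacks from $Y$, and
hence so is $M$.
\end{proof}

\begin{thm}\label{thm:flips}
Let $(X,\Delta)$ be a klt pair, and let $f\colon X\to Y$ be a small
morphism such that $-(K_X+\Delta)$ is $f$-ample. Then the flip exists:
there is a small projective morphism $X^+\to Y$ such that the strict
transform of $K_X+\Delta$ is $\Q$-Cartier and ample over $Y$.
\end{thm}

\begin{proof}
Choose an ample divisor $H$ on $Y$ such that $f^*H-(K_X+\Delta)$ is
ample. Then $D_1=K_X+\Delta+f^*H$ and $D_2=f^*H$ have classes in $\A(X)$.
Fix $m$ such that $m(K_X+\Delta)$ is Cartier, $mH$ is very ample, and
$R(X;mD_1,mD_2)$ is finitely generated. For $0\neq h\in H^0(Y,mH)$, let
$Y_h$ be the affine open set where the section $h$ is nonzero. Sending an
element $s$ of degree $(a,b)$ to $s/h^{a+b}$ defines a ring homomorphism
\[
R(X;mD_1,mD_2)\longrightarrow
\bigoplus_{a\geq0}H^0\bigl(f^{-1}(Y_h),\,am(K_X+\Delta)\bigr).
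\]
It is surjective, because a high power of $h$ clears all poles outside
$f^{-1}(Y_h)$. So the target is finitely generated. The sets $Y_h$ cover
$Y$ and $f$ is small, so Lemma~\ref{lem:proj} applies to
$B=mf_*(K_X+\Delta)$.
\end{proof}

\subsection*{The Minimal Model Program with scaling}
Start with $X_1=X$. Write $\Delta_i,A_i$ for the transforms of $\Delta,A$
on $X_i$, and $\lambda_i$ for the nef threshold there. If $\lambda_i=0$,
stop at a minimal model. Otherwise take $f\colon X_i\to Y$ as in
Lemma~\ref{lem:ray}. If $f$ is not birational, stop at a Mori fibre
space. If $f$ contracts a prime divisor $E$, put $X_{i+1}=Y$. If $f$ is
small, let $X_{i+1}$ be its flip.

The process can be continued for the usual reasons. By
Lemmas~\ref{lem:ray} and~\ref{lem:neg}, every divisor on $X_i$ is
$\Q$-linearly equivalent to a pullback from $Y$ plus a multiple of $E$ in
the divisorial case, or of $K_{X_i}+\Delta_i$ in the small case. So
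$X_{i+1}$ is $\Q$-factorial, and its Picard number is smaller in the
first case and the same in the second. The divisor
$K_{X_{i+1}}+\Delta_{i+1}+\lambda_iA_{i+1}$ comes from a nef divisor on
$Y$, so $\lambda_{i+1}\leq\lambda_i$. For rational $t\in[0,\lambda_i]$,
Lemma~\ref{lem:disc} shows that the step does not decrease the
discrepancies of the boundary $\Delta_i+tA_i$. In particular these
boundaries stay klt, and we may go on with $\lambda_iA_{i+1}$ in the role
of $A$. It also follows that
\begin{equation}\label{eq:sections}
H^0\bigl(X,c(K_X+\Delta+tA)\bigr)
=H^0\bigl(X_i,c(K_{X_i}+\Delta_i+tA_i)\bigr)
\end{equation}
for all rational $c\geq0$ and $t\in[0,\lambda_i]$.

\begin{thm}\label{thm:term}
Let $X=X_1\dashrightarrow X_2\dashrightarrow\cdots$ be a sequence of
flips in the Minimal Model Program with scaling of $A$. If $\Delta$ is
big, or if $\inf\lambda_i>0$, then the sequence is finite.
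\end{thm}

\begin{proof}
By \eqref{eq:segment}, the classes $w_i=[K_X+\Delta+\lambda_iA]$ lie in a
compact segment $F\subset\A(X)$. Choose $D_1,\dots,D_r$ and $P$ as in
Lemma~\ref{lem:adj}(3), and let $s_1,\dots,s_N$ be homogeneous generators
of the ring. The maps $X\dashrightarrow X_i$ are small, so all the $X_i$
have the same ring, the same generators and the same space $N^1$. The
class $w_i$ is nef on $X_i$ and interior to $P$. Hence some $\D(n)$ with
$n\in\N^r$ is ample on $X_i$, and Lemma~\ref{lem:key}(3) holds on every
$X_i$, with the strict transforms of the $E_j$.

For each flip $X_i\dashrightarrow X_{i+1}$, pick a point $x_i\in X_i$ in
the flipping locus. We claim that the sets
$J(x_i)\subseteq\{1,\dots,N\}$ are pairwise distinct, so that there are
at most $2^N$ flips.

Suppose that $J(x_p)=J(x_q)=J$ with $p<q$. The open sets
$U_J\subset X_p$ and $U_J\subset X_q$ are normal and affine. They have
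the same prime divisors, namely those that occur in no $E_j$ with
$j\in J$. So they have the same coordinate ring: it consists of the
rational functions with no pole along these divisors. Therefore
$X_p\dashrightarrow X_q$ is an isomorphism near $x_p$. A prime divisor
$\Gamma$ over $X_p$ with centre $x_p$ then satisfies
$a(\Gamma,X_p,\Delta_p)=a(\Gamma,X_q,\Delta_q)$. But
Lemma~\ref{lem:disc} gives
\[
a(\Gamma,X_p,\Delta_p)<a(\Gamma,X_{p+1},\Delta_{p+1})
\leq a(\Gamma,X_q,\Delta_q),
\]
a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{cor}\label{cor:mmp}
If $K_X+\Delta$ is not pseudoeffective, the program with scaling of $A$
ends with a Mori fibre space. If $K_X+\Delta$ is pseudoeffective and
$\Delta$ is big, it ends with a minimal model on which the adjoint
divisor is semiample.
\end{cor}

\begin{proof}
When $\lambda_i>0$, the divisor $K_{X_i}+\Delta_i+\lambda_iA_i$ is
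semiample by Proposition~\ref{pro:nef}(2), so $K_X+\Delta+\lambda_iA$ is
pseudoeffective by \eqref{eq:sections}. In the first case the $\lambda_i$
are therefore bounded away from zero. There are finitely many divisorial
contractions, so Theorem~\ref{thm:term} gives termination in both cases.
The steps preserve both pseudoeffectivity of the adjoint divisor and its
failure, which determines the outcome. Semiampleness follows from
Lemma~\ref{lem:adj}(1) and Proposition~\ref{pro:nef}(2).
\end{proof}

\section{Abundance and unconditional termination}

Lemma~\ref{lem:key} also gives the two conditional results
\cite[Theorems 6.8 and 7.1]{CoL}.

\begin{thm}
Let $(X,\Delta)$ be a klt pair, and assume that the ring
$R(X;K_X+\Delta,K_X+\Delta+H)$ is finitely generated for every ample
divisor $H$.
\begin{enumerate}
\item If $K_X+\Delta$ is nef, then it is semiample.
\item If $X$ and $A$ are as in Section~\ref{sec:term} and $A$ is ample,
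then the program with scaling of $A$ terminates.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is a case of Lemma~\ref{lem:key}(2). For (2), suppose that the
program is infinite. It consists of flips from some index $k$ on, and
$\lambda_i\to0$ by Theorem~\ref{thm:term}. By \eqref{eq:sections}, the
finitely generated ring $R(X;K_X+\Delta,K_X+\Delta+\lambda_kA)$ is also
the ring of the transformed divisors on each $X_i$ with $i\geq k$. Pick
$x_i$ on a flipping curve in $X_i$. There are $q>p\geq k$ with
$J(x_p)=J(x_q)$ and $\lambda_q<\lambda_p$. The transform of
$K_X+\Delta+\lambda_qA$ is semiample on $X_q$. By Lemma~\ref{lem:key}(1),
applied on $X_q$ and then on $X_p$, its stable base locus on $X_p$ does
not contain $x_p$. This is absurd, because it is negative on a flipping
curve through $x_p$.
\end{proof}

\section{Relative case}

We indicate the changes needed for a projective morphism
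$\pi\colon X\to S$ of quasi-projective varieties. As in
\cite[Section 8]{CoL}, the input is then Theorem~\ref{thm:fg} over an
affine base; see \cite[Corollary 1.1.9]{BCHM}, or \cite{LM} for a proof
by the method of \cite{CaL}.

Read $N^1$ and all positivity notions relative to $S$. Cover $S$ by
finitely many affine open sets $S_\alpha$, and choose generators of the
ring over each of them. For $x\in X$, pick $\alpha$ with
$\pi(x)\in S_\alpha$, and define $J(x)$ and
$U_{J(x)}\subseteq\pi^{-1}(S_\alpha)$ using the generators over
$S_\alpha$. A section is now a combination of monomials with coefficients
in $\OO(S_\alpha)$, which does not affect the proof of
Lemma~\ref{lem:key}. The finitely many pairs $(\alpha,J)$ take the place
of the sets $J$ in all the arguments above.

\end{document}
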